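\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\newcommand{\tind}{\operatorname{t-ind}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\kk}{\mathbf{k}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}

\begin{document}
\title[Self--adjoint boundary value problems of any order]{The index of
  self--adjoint elliptic boundary value problems of any order and immersed
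  surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove an index theorem for families of self--adjoint elliptic
  differential operators with normal boundary conditions. It holds in every
  order and every dimension $n\geq2$, and it computes the index of real
  families in $KO^1$. Without normality no such theorem exists. If order and
  dimension have opposite parity, the spectral flow is a characteristic number
  of the boundary. For immersed surfaces we extend the degree formula of Bohle
  and Pinkall to the full real index. Its 2--torsion forces eigenvalue
  crossings that the complex index does not detect.
\end{abstract}

\maketitle

\section{Introduction}

When a self--adjoint elliptic operator on a compact manifold moves around a
loop, its spectrum returns to itself, but the individual eigenvalues need not.
The net number of eigenvalues passing through zero is the spectral flow. For a
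family over a compact space $X$ its place is taken by an index in $K^1(X)$ or,
if the operators are real, by a finer index in $KO^1(X)$. On closed manifolds
there is a topological formula for this index \cite{AS,APS}. The aim of this
paper is to prove such a formula for manifolds with boundary.

Our starting point is a theorem of C.~Bohle and U.~Pinkall. An immersed surface
in $\R^3$ carries a Dirac operator $\Dir$ that governs its conformal
deformations. The self--adjoint, elliptic local boundary conditions for $\Dir$
are described by pairs of maps $V,\tilde V$ from the boundary to $S^2$. For
loops of such problems on the disc, Theorem~4 of \cite{BP} states that
\begin{equation}\label{eq:BP}
  \sfl\big(\Dir_{(V_t,\tilde V_t)}\big)
  =\deg(\tilde V\colon S^1\times S^1\to S^2).
\end{equation}

Much more is now known about operators of order one. Loops of Dirac operators
are treated in \cite{KN,GL}. M.~Prokhorova computed the spectral flow \cite{P1}
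and the index in $K^1(X)$ \cite{P2} for all first order problems on compact
oriented surfaces. She presents this as a first step towards a family index
theorem for classical self--adjoint boundary value problems in general.
N.V.~Ivanov \cite{I1,I2} proved the index theorem in $K^1(X)$ for order one in
every dimension, including certain pseudodifferential operators. For higher
order there are abstract reductions to Cauchy data spaces \cite{P3} and a
bulk--edge formula on the half plane \cite{Bal}. We know of no general formula
in terms of principal symbols, either for higher order or for the real index.
The latter is the natural invariant in the situation of \cite{BP}, where the
boundary conditions are only real linear.

We remove both restrictions. The results are as follows.
\begin{itemize}
\item Analytic and topological index agree for every real or complex family of
  self--adjoint elliptic differential problems with normal boundary conditions
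  (Theorem~\ref{Thm:index}). The order $m$ and the dimension $n\geq2$ are
  arbitrary. Without normality the principal symbols do not even determine the
  spectral flow (Proposition~\ref{Pro:sharp}).
\item If $m+n$ is odd and the manifolds are oriented, the spectral flow is
  given by an explicit Hermitian form over the boundary
  (Theorem~\ref{Thm:boundary}).
\item Formula \eqref{eq:BP} is the case $X=S^1$ of an identity in $KO^1(X)$
  that holds for all families of compact oriented immersed surfaces
  (Theorem~\ref{Thm:surfaces}). Its torsion is non--trivial already for the
  disc (Theorem~\ref{Thm:crossing}).
\end{itemize}

The proof of Theorem~\ref{Thm:index} uses the deformation method of Connes
\cite{C} and Higson \cite{H}. Aastrup, Nest, and Schrohe \cite{ANS1,ANS2}
adapted this method to the integer index of a single boundary problem, and the
symbol algebra below is the real family version of theirs. The method applies
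here because a normal self--adjoint problem is elliptic with parameter along
the imaginary axis, in the sense of \cite{Ag,AV}. This lets us work with the
resolvent and avoid deformations through self--adjoint boundary problems.

Section~\ref{sec:setting} fixes the setting. In Section~\ref{sec:index} we prove
the index theorem and in Section~\ref{sec:boundary} the boundary formula.
Section~\ref{sec:surfaces} treats immersed surfaces, and
Section~\ref{sec:crossing} draws consequences for their spectra.

\section{Families of self--adjoint boundary value problems and their
  index}\label{sec:setting}

Let $X$ be a compact Hausdorff space and $\pi\colon Z\to X$ a fibre bundle of
compact Riemannian $n$--manifolds with boundary, $n\geq2$. As in \cite[IV]{AS},
all data are smooth along the fibres and, together with their fibre derivatives,
continuous in $x\in X$. The boundary $\partial Z$, the interior $Z^\circ$, and
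all tangent and cotangent bundles are taken fibrewise. Near $\partial Z$ we use
normal coordinates $(y,t)$, where $t$ is the distance to the boundary.

Let $A$ be a family of differential operators of order $m\geq1$ on a Euclidean
vector bundle $E\to Z$. A \emph{boundary condition} is a tuple
$\Bc=(\Bc_0,\dots,\Bc_{m-1})$ of differential boundary operators, where $\Bc_j$
has order at most $j$ and takes values in a bundle $G_j\to\partial Z$, possibly
of rank zero. Replacing $\partial_k$ by $i\xi_k$ in the terms of order $m$,
respectively $j$, gives the symbols $a(\xi)$ and $b_j(\xi)$ on $E^\C$. For
$\eta\in T^*\partial Z$ they yield ordinary differential operators
$a(\eta,D_t)$ and $b_j(\eta,D_t)$, where $D_t=-i\partial_t$. The problem
$(A,\Bc)$ is called
\begin{itemize}
\item \emph{normal} if every $b_j(dt)$ is surjective,
\item \emph{elliptic} if $a(\xi)$ is invertible for $\xi\neq0$ and if, for
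  $\eta\neq0$, the map $v\mapsto(b_j(\eta,D_t)v(0))_j$ is a bijection from the
  solutions of $a(\eta,D_t)v=0$ that decay as $t\to+\infty$ onto
  $\bigoplus G_j^\C$,
\item \emph{self--adjoint} if the restriction $A_\Bc$ of $A$ to
  $\{u\in H^m\mid\Bc u=0\}$ is self--adjoint in $L^2$ on every fibre.
\end{itemize}
For $m=1$, a normal boundary condition is just a subbundle of
$E_{|\partial Z}$, as in \cite{BP,P2}.

We use the K--theory of real $C^*$--algebras. For a locally compact space $Y$
with involution, $C_0(Y)$ denotes the real algebra of complex $C_0$--functions
with $k(\bar y)=\overline{k(y)}$. Then $K_{-j}(C_0(Y))$ is Atiyah's group
$KR^j(Y)$ with compact supports \cite{At}, and the same holds for functions with
values in $\End E^\C$. The involution is trivial on $X$, $Z$, and $\R^k$. It is
multiplication by $-1$ on $i\R^k$ and on cotangent bundles.

Let $S$ be a self--adjoint operator such that $\varphi(S)$ lies in a real
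$C^*$--algebra $\mathcal A$ for all $\varphi\in C_0(\R)$. This holds if $S$ is
real and $(S+i)^{-1}\in\mathcal A^\C$. The homomorphism
$\varphi\mapsto\varphi(S)$ sends the generator of $K_{-1}(C_0(\R))=\Z$ to a
class
\[ [S]\in K_{-1}(\mathcal A), \]
whose complexification is the class of the Cayley transform $(S-i)(S+i)^{-1}$.
The class $[S]$ is constant along paths with norm continuous resolvent, and
$[-S]=-[S]$. It can be computed from the restriction to
$C_0(-\varepsilon,\varepsilon)$ and hence vanishes if $S$ is invertible. In the
same way, a Hermitian bundle endomorphism $H$ over $Y$ that respects the
involution and is invertible outside a compact set has a class
$[H]\in KR^1(Y)$. (First rescale $H$ so that its spectrum avoids $(-1,1)$
outside a compact set.)

If $(A,\Bc)$ is normal, then $\Bc$ maps $H^m$ onto $\bigoplus H^{m-j-1/2}$. If it
is also self--adjoint, $(A+i,\Bc)$ is therefore a continuous family of
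isomorphisms. Thus $(A_\Bc+i)^{-1}$ lies in the complexification of the algebra
$\Kc_X$ of continuous families of compact operators on the spaces $L^2(Z_x,E)$.
We define
\[ \Index(A_\Bc):=[A_\Bc]\in K_{-1}(\Kc_X)=KO^1(X). \]
Its complexification is the index of \cite{P2}. For $X=S^1$ it is the spectral
flow.

The \emph{topological index} $\tind\colon KR^j(T^*Z^\circ)\to KO^j(X)$ is
defined by embedding $Z$ into $X\times\R^d$ with normal bundle $\nu$. One
multiplies by the Thom class of $\nu\otimes\C$, extends by zero to
$X\times T^*\R^d=X\times\C^d$, and uses the periodicity
$KR^j(X\times\C^d)=KO^j(X)$. The theorem of Atiyah and Singer
\cite[IV and V]{AS} says that, for closed fibres, the index bundle of a real
elliptic pseudodifferential family is the topological index of its symbol class
in $KR^0(T^*Z)$.

For complex operators on a Hermitian bundle one forgets the involutions and
replaces $KO$ and $KR$ by $K$. The proofs are the same.

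\section{The index theorem for normal boundary conditions}\label{sec:index}

We attach a class in $KR^1(T^*Z^\circ)$ to the principal symbols of a problem
and show that it computes the index.

\subsection{The symbol class and the index theorem}

For $k\in C_0(i\R)$ let $W(k)$ be the compression of the Fourier multiplier
$k(D_t)$ to $L^2(\R_+)$. These operators and the compact operators $\Kc$ span
the Wiener--Hopf algebra $\mathcal W$, and there is an exact sequence
\begin{equation}\label{eq:WH}
  0\to\Kc\to\mathcal W\to C_0(i\R)\to0.
\end{equation}
Put $\mathcal A_\partial=C_0(T^*\partial Z,\End E^\C)$. The \emph{symbol algebra}
$\Sigma$ consists of the pairs
\[ \kk=(k,K)\in C_0(T^*Z,\End E^\C)\oplus(\mathcal A_\partial\otimes\mathcal W) \]
for which $K(\eta)-W(k(\eta,\cdot))$ is compact for all
$\eta\in T^*\partial Z$. It contains the ideals
\[ \Sigma_0=\{K=0\}=C_0(T^*Z^\circ,\End E^\C)\quad\text{and}\quad
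   \mathcal I=\{k=0\}=\mathcal A_\partial\otimes\Kc. \]

\begin{Lem}[cf.\ \cite{ANS1}]\label{Lem:K}
  The inclusion $\Sigma_0\subset\Sigma$ induces isomorphisms
  $KR^j(T^*Z^\circ)\cong K_{-j}(\Sigma)$.
\end{Lem}
\begin{proof}
  The quotient is $\mathcal A_\partial\otimes\mathcal W$. The Bott element in
  $K_1(C_0(i\R))$ is represented by $(i\tau-1)/(i\tau+1)$, whose Wiener--Hopf
  operator is a unilateral shift. Hence the connecting map of \eqref{eq:WH}
  tensored with $\mathcal A_\partial$ is, up to sign, a left inverse of
  multiplication by the Bott element. By the periodicity theorem of \cite{At}
  it is bijective. Thus $K_*(\mathcal A_\partial\otimes\mathcal W)=0$.
\end{proof}

Let $\mathcal C=(E^\C)^m$ be the space of Cauchy data
$\gamma v=(v(0),\dots,v^{(m-1)}(0))$. It carries the Green form
\begin{equation}\label{eq:green}
  \omega(\gamma v,\gamma v')=\int_0^\infty\langle a(\eta,D_t)v,v'\rangle
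  -\langle v,a(\eta,D_t)v'\rangle\,dt,
\end{equation}
where scalar products are linear in the first argument. This form is
skew--Hermitian, and it is non--degenerate because $a(dt)$ is invertible. The
equations $b_j(\eta,D_t)v(0)=0$ define a subspace $L(\eta)\subset\mathcal C$. By
normality these subspaces form a vector bundle over all of $T^*\partial Z$,
including the zero section. We write $A(\eta)$ for the operator $a(\eta,D_t)$ on
$\{v\in H^m(\R_+)\mid\gamma v\in L(\eta)\}$.

Let $s\in\R$ and $(\eta,s)\neq0$. Since $a$ is Hermitian and elliptic,
$a(\eta,\tau)+is$ is invertible for all real $\tau$. Therefore
\[ \mathcal C=\Mc^+(\eta,s)\oplus\Mc^-(\eta,s), \]
where $\Mc^\pm$ consists of the Cauchy data of those solutions of
$(a(\eta,D_t)+is)v=0$ that decay as $t\to\pm\infty$. Both summands depend
continuously on $(\eta,s)$.

\begin{Lem}\label{Lem:model}
  Let $(A,\Bc)$ be normal, elliptic, and self--adjoint. Then $\omega$ vanishes
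  on $L(\eta)$ for all $\eta$, and
  \begin{equation}\label{eq:agmon}
    \mathcal C=\Mc^+(\eta,s)\oplus L(\eta)\qquad\text{for all }(\eta,s)\neq0.
  \end{equation}
  The operators $A(\eta)$ are self--adjoint, and the pair
  $\sigma=(a,A(\cdot))$ satisfies $(\sigma+i)^{-1}\in\Sigma^\C$.
\end{Lem}

Complex conjugation takes $a(\xi)$ to $a(-\xi)$ and $A(\eta)$ to $A(-\eta)$, so
$\sigma$ is real. The two lemmas therefore define the \emph{symbol class}
\[ [\sigma]\in K_{-1}(\Sigma)=KR^1(T^*Z^\circ), \]
which depends only on $a$ and the $b_j$.

\begin{Thm}\label{Thm:index}
  Let $(A,\Bc)$ be a family of normal, elliptic, self--adjoint boundary value
  problems of any order. Then
  \[ \Index(A_\Bc)=\tind[\sigma]\qquad\text{in }KO^1(X). \]
  For complex families the same identity holds in $K^1(X)$.
\end{Thm}

The first of the three hypotheses cannot be omitted.

\begin{Pro}\label{Pro:sharp}
  On the disc there is a loop of real, elliptic, self--adjoint problems of order
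  four whose symbols $a$ and $b_j$ are constant along the loop, whose resolvent
  is norm continuous, and whose spectral flow is $2$.
\end{Pro}

The proofs occupy the rest of the section.

\subsection{Proof of Lemma~\ref{Lem:model} on the half line problems}

Fix a boundary chart and a constant covector $\eta$, and substitute
$u(y,t)=e^{i\eta y/h}v(y,t/h)$. This turns $h^mA$ and $h^j\Bc_j$ into operators
on $v$. As $h\to0$, their coefficients converge in $C^\infty_{loc}$ to those of
$a(y,\eta,D_t)$ and $b_j(y,\eta,D_t)$.

Let $v$ be smooth with compact support and satisfy the limiting boundary
conditions. By normality, the $j$--th condition for $h>0$ can be enforced by
changing $\partial_t^jv(y,0)$, which does not affect the preceding conditions.
The necessary changes tend to zero with $h$. So $v$ is a $C^\infty$--limit of
sections with support in a fixed compact set that satisfy the conditions for
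$h>0$. For two such sections $v,v'$, the symmetry of $A_\Bc$ gives in the limit
that $\omega(\gamma v,\gamma v')$ has integral zero over the boundary. We may
multiply $v$ by any function of $y$, so the integrand vanishes. Because $L$ is a
bundle, every element of $L(\eta)$ occurs as a value of $\gamma v$. Hence
$\omega$ vanishes on $L(\eta)$ and $A(\eta)$ is symmetric, also for $\eta=0$.

For $s=0$, \eqref{eq:agmon} is ellipticity. Since $n\geq2$, the set of
$(\eta,s)\neq0$ over a point of $\partial Z$ is connected, so the dimensions in
\eqref{eq:agmon} always add up. For $s\neq0$ the sum is direct, because a
symmetric operator has no eigenvalue $-is$. This proves \eqref{eq:agmon}.

Consequently $A(\eta)+is$ is bijective for $(\eta,s)\neq0$, and $A(\eta)$ is
self--adjoint. The inverse maps $g$ to $v-v^+$. Here
$v=W((a(\eta,\cdot)+is)^{-1})g$, and $v^+$ is the decaying solution whose Cauchy
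data are the $\Mc^+$--component of $\gamma v$ in \eqref{eq:agmon}. So the inverse
differs from a Wiener--Hopf operator by an operator of finite rank, and it is
continuous in $(\eta,s)$ as a map $L^2\to H^m$. By dilation, $A(r\eta)$ is
unitarily equivalent to $r^mA(\eta)$ for $r>0$. Hence $(A(\eta)+i)^{-1}\to0$ as
$|\eta|\to\infty$. \qed

\subsection{Quantization of symbols (after \cite{ANS1})}

We construct the deformation directly, for real families, using the local
principle of Simonenko \cite{S}. Let $\mathfrak Q$ be the $C^*$--algebra of
bounded families $S_{h,x}$ of operators on $L^2(Z_x,E)$, $0<h\leq1$, with norm
\[ \|S\|=\limsup_{h\to0}\,\sup_x\|S_{h,x}\|, \]
modulo the families of norm zero. It contains $C(Z)$. It also contains
$\mathfrak A/\mathfrak A_0$, where $\mathfrak A=C_b((0,1],\Kc_X)$ and
$\mathfrak A_0=C_0((0,1],\Kc_X)$.

For every $z\in Z$ we fix a chart centred at $z$, defined on the nearby fibres
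and isometric at $z$, and an orthonormal frame of $E$. An element
$\kk=(k,K)\in\Sigma$ has a model operator $\kk_z$. It is the multiplier $k(z,D)$
on $L^2(\R^n)$ if $z\in Z^\circ$, and the operator valued multiplier $K(z,D_y)$
on $L^2(\R^n_+)$ if $z\in\partial Z$. Let $\kk_z^h$ be the same operator acting
in the coordinates divided by $h$. A \emph{cut--off function at $z$} is a
fibrewise smooth function $0\leq\psi\leq1$ that equals one near $z$. We say that
$S\in\mathfrak Q$ \emph{has symbol} $\kk$ if $S$ commutes with $C(Z)$ and, for
every $z$,
\[ \|\psi(S-\kk_z^h)\psi\|\to0 \]
as the support of the cut--off function $\psi$ shrinks to $z$. The same
definition is used for the complexified algebras.

\begin{Lem}\label{Lem:Op}
  Every $\kk\in\Sigma$ is the symbol of exactly one element
  $\Op(\kk)\in\mathfrak Q$. This defines a $*$--homomorphism
  $\Op\colon\Sigma\to\mathfrak A/\mathfrak A_0$.
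\end{Lem}
\begin{proof}
  Suppose that $S$ has symbol $\kk$. The commutative $C^*$--algebra generated by
  $S^*S$ and $C(Z)$ has a character with value $\|S\|^2$ on $S^*S$. On $C(Z)$
  this character is evaluation at some point $z$. For all cut--off functions at
  $z$ we get $\|\psi S\psi\|^2=\|\psi^4S^*S\|\geq\|S\|^2$. Hence
  $\|S\|\leq\|\kk_z\|\leq\|\kk\|$. This proves uniqueness and reduces the other
  claims to a dense $*$--subalgebra of $\Sigma$.

  We take the subalgebra of those $\kk$ whose models have integral kernels
  \[ \kappa(z,p-p')+\kappa_\partial(z,y-y',t,t'),\qquad p=(y,t),\quad
     p'=(y',t'). \]
  Here $\kappa$ and $\kappa_\partial$ are continuous and compactly supported on
  $TZ$ and $T\partial Z\times[0,\infty)^2$, respectively, and the second term is
  present only for $z\in\partial Z$. By a partition of unity there is
  $S\in\mathfrak A$ whose kernel vanishes for
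  $\operatorname{dist}(p,p')\geq Ch$ and in every chart has the form
  \begin{equation}\label{eq:kernel}
    h^{-n}\Big(\kappa\big(p,\tfrac{p-p'}h\big)
    +\kappa_\partial\big(y,\tfrac{y-y'}h,\tfrac th,\tfrac{t'}h\big)+o(1)\Big),
  \end{equation}
  locally uniformly as $h\to0$. By Taylor's formula this form does not depend on
  the chart.

  Schur's test shows that a kernel with this support and of size
  $\varepsilon h^{-n}$ defines an operator of norm $O(\varepsilon)$. By uniform
  continuity, $S$ therefore commutes with $C(Z)$ in $\mathfrak Q$ and has symbol
  $\kk$. In the composition of two kernels \eqref{eq:kernel}, substitute $p-hv$
  for the integration variable. Then $v$ ranges over a bounded set, so the base
  point and the volume density can be frozen with an error $o(1)$. What remains
  is the composition of the model kernels. Thus the product again has the form
  \eqref{eq:kernel}, for the product of the symbols. Adjoints are treated by the
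  same freezing of the base point.
\end{proof}

Since $\mathfrak A_0$ is contractible, $\Op$ and evaluation at $h=1$ give a map
\[ \Op_*\colon K_{-1}(\Sigma)\to K_{-1}(\mathfrak A/\mathfrak A_0)\cong
   K_{-1}(\mathfrak A)\to K_{-1}(\Kc_X)=KO^1(X). \]

\begin{Lem}\label{Lem:AS}
  On $K_{-1}(\Sigma_0)=KR^1(T^*Z^\circ)$ the map $\Op_*$ is the topological index
  of $Z$. On $K_{-1}(\mathcal I)=KR^1(T^*\partial Z)$ it is the topological index
  of $\partial Z$.
\end{Lem}
\begin{proof}
  The first claim is the Atiyah--Singer theorem in the form of \cite{C,H}. We
  recall the reduction. The map $\Op$ is compatible with enlarging $E$, with
  extension by zero from $Z^\circ$ to the fibrewise double, and with passing to
  the base $X\times S^7$. Since $KR^1(Y)=KR^{-7}(Y)$ is a natural summand of
  $KR^0(Y\times S^7)$, it suffices to treat closed fibres and degree zero.

  A class in $KR^0(T^*Z)$ is represented by a real symbol $\mathsf p$ that is
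  invertible and homogeneous of degree zero for $|\xi|\geq1$. Choose a real
  symbol $\mathsf q$ that equals $\mathsf p^{-1}$ there. Let
  $P=\mathsf p(z,hD)$ and $Q=\mathsf q(z,hD)$ be semiclassical quantizations,
  and put $S_0=1-QP$ and $S_1=1-PQ$. The idempotents
  \[ e(P,Q)=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\S_1P&1-S_1^2\end{pmatrix}
     \quad\text{and}\quad e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix} \]
  differ by an element of $\mathfrak A$. Quantization is multiplicative up to
  $O(h)$, so this element has symbol $e(\mathsf p,\mathsf q)-e_0$. Now
  $[e(\mathsf p,\mathsf q)]-[e_0]$ is the given class, while $[e(P,Q)]-[e_0]$ at
  $h=1$ is the index bundle of $P$. The first claim follows from \cite{AS}.

  For the second claim, choose a continuous function $g$ of $L^2$--norm one
  supported near $t=0$, and let $\Pi$ be the projection onto $g$. The maps
  $J_hv=h^{-1/2}g(t/h)v(y)$, divided by the square root of the relative volume
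  density, are isometries $L^2(\partial Z_x)\to L^2(Z_x)$. By
  \eqref{eq:kernel} we have $\Op(k\otimes\Pi)=J\Op^\partial(k)J^*$ for
  $k\in\mathcal A_\partial$, where $\Op^\partial$ is the quantization on
  $\partial Z$. Now apply the first claim to $\partial Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:index} on the index}

We show that $R_h=(h^mA_\Bc+i)^{-1}$, which lies in $\mathfrak A^\C$, has symbol
$\mathbf r=(\sigma+i)^{-1}$. Put
$\|u\|_{k,h}^2=\sum_{l\leq k}\|h^l\nabla^lu\|^2$. For a section $w$ over the
boundary, let $|w|_{k,h}$ be the infimum of $\|u\|_{k,h}$ over all extensions
$u$ of $w$.

Condition \eqref{eq:agmon} says that $(A+is,\Bc)$ is elliptic with parameter.
For such problems the estimate of Agranovich and Vishik \cite{AV} holds: for
small $h$ and all $u\in H^m$,
\begin{equation}\label{eq:AV}
  \|u\|_{m,h}\leq C\,\mathcal E_h(u),\qquad
  \mathcal E_h(u):=\|(h^mA+i)u\|+\sum_j|h^j\Bc_ju|_{m-j,h}.
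\end{equation}
The estimate is stable under small changes of the coefficients and hence uniform
in $x\in X$. In particular $\|R_hg\|_{m,h}\leq C\|g\|$.

Let $\psi$ be fibrewise smooth. Its commutators with $h^mA$ and $h^j\Bc_j$ gain
a factor $h$. Thus $\mathcal E_h(\psi R_hg-R_h\psi g)=O(h)\|g\|$, and by
\eqref{eq:AV} the family $R$ commutes with $C(Z)$ in $\mathfrak Q^\C$.

Now fix $z$ and $\varepsilon>0$. Choose a neighborhood of $z$ on which the top
order coefficients of $A$ and $\Bc$ differ from their values at $z$ by at most
$\varepsilon$. If $z\in Z^\circ$, let it be disjoint from $\partial Z$. Let
$\psi,\tilde\psi$ be cut--off functions supported there with
$\tilde\psi\psi=\psi$. The section $v=\mathbf r_z^h\psi g$ solves the frozen
problem with right hand side $\psi g$. By the continuity statement in the proof
of Lemma~\ref{Lem:model}, homogeneity, and Plancherel's theorem,
$\|v\|_{m,h}\leq C\|g\|$. All lower order terms and all derivatives of
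$\tilde\psi$ or of the coefficients carry an extra factor $h$. Therefore
\[ \mathcal E_h(\tilde\psi v-R_h\psi g)\leq(C\varepsilon+O(h))\|g\| \]
with $C$ independent of $\varepsilon$. By \eqref{eq:AV},
$\|\psi(R-\mathbf r_z^h)\psi\|\leq C'\varepsilon$. So $R=\Op(\mathbf r)$ by
Lemma~\ref{Lem:Op}.

The function $(\mu+i)^{-1}$ generates $C_0(\R)^\C$ as a $C^*$--algebra. Hence
the homomorphism $\varphi\mapsto\varphi(h^mA_\Bc)$ into $\mathfrak A$ is a lift
of $\varphi\mapsto\Op(\varphi(\sigma))$. Evaluating at $h=1$ gives
$\Op_*[\sigma]=\Index(A_\Bc)$, and Lemma~\ref{Lem:AS} completes the proof. \qed

\subsection{Proof of Proposition~\ref{Pro:sharp} on the role of normality}

The idea is to place a rotating boundary condition of Rellich's type (see
\cite[\S9]{I2}) in a single Fourier mode. For pseudodifferential boundary
conditions a similar failure is shown in \cite[\S13]{I1}. On the unit disc with
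polar coordinates $(r,y)$, take $A=\Delta^2$ with the boundary conditions
\[ u=0,\qquad(\cos\theta-6\partial_y^2)\partial_ru=\sin\theta\,\Delta u,
   \qquad\theta\in\R/2\pi\Z. \]
The second condition has order three. Its symbol does not depend on $\theta$ and
vanishes on $dt$. The problem is elliptic, because for $\eta\neq0$ its model is
that of the clamped plate.

For $u=v=0$ on the circle, the boundary term in Green's formula is
$\int\partial_ru\,\Delta\bar v-\Delta u\,\partial_r\bar v$. It vanishes, since
the $k$--th Fourier coefficient of $(\partial_ru,\Delta u)$ is a multiple of the
non--zero real vector $(\sin\theta,\cos\theta+6k^2)$. So the maps
\[ (A\pm i,\Bc)\colon H^4\to L^2\oplus H^{7/2}\oplus H^{1/2} \]
are injective. They are bijective for $\theta=0$ and change by compact operators
with $\theta$, so they are always bijective. Thus $A_\Bc$ is self--adjoint with
norm continuous resolvent.

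The kernel is spanned by those of the functions $(r^{|k|+2}-r^{|k|})e^{iky}$ for
which
\[ \cos\theta+6k^2=2(|k|+1)\sin\theta. \]
This forces $k=0$ and $\cot\theta=2$, which holds for two values of $\theta$.
Near these values the quadratic form of $A_\Bc$ on radial functions is
$\int|\Delta u|^2-\cot\theta\int_{S^1}|\partial_ru|^2$. Its
$\theta$--derivative is positive on $u=r^2-1$. So there are exactly two
crossings, both simple and upwards. \qed

\section{Spectral flow in terms of boundary data (for $m+n$
  odd)}\label{sec:boundary}

The right hand side of \eqref{eq:BP} involves only the boundary. We show that
the reason is the parity of $m+n$. In this section all algebras and K--groups
are complex, and $(A,\Bc)$ is as in Theorem~\ref{Thm:index}.

The reflection $(\eta,t)\mapsto(-\eta,-t)$ multiplies $a$ by $(-1)^m$ and $b_j$
by $(-1)^j$. So for $\eta\neq0$ the space $L(\eta)$ is complementary to
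$\Mc^-(\eta,0)$ as well as to $\Mc^+(\eta,0)$. In particular $L$ has half the
rank of $\mathcal C$ and equals its own $\omega$--annihilator. For
$(\eta,s)\neq0$, write $l\in L(\eta)$ as $l=l_s^++l_s^-$ with
$l_s^\pm\in\Mc^\pm(\eta,s)$, and define $q_s\in\End L(\eta)$ by
\[ \langle q_sl,l'\rangle=\omega(l_s^-,l'). \]
Let $u_s(l)$ be the decaying solution of $(a(\eta,D_t)+is)u=0$ on
$\R\setminus\{0\}$ with Cauchy data $l_s^+$ at $0+$ and $-l_s^-$ at $0-$. Its
Cauchy data jump by $l$. Green's formula on the two half lines, together with
$\omega(l,l')=0$, gives
\begin{equation}\label{eq:weyl}
  \langle q_sl,l'\rangle-\langle l,q_{s'}l'\rangle
  =i(s+s')\langle u_s(l),u_{s'}(l')\rangle_{L^2(\R)}.
\end{equation}
Thus $q_0$ is Hermitian. It is also invertible: if $q_0l=0$, then $l_0^-$ and
hence $l_0^+$ lie in $L$, so both vanish. Cutting $q_0$ off near the zero section
gives a class $[q_0]\in K^1(T^*\partial Z)$. We denote by $F$ the positive
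eigenbundle of $q_0$ over the unit sphere bundle $S^*\partial Z$.

\begin{Thm}\label{Thm:boundary}
  If $TZ$ is oriented, then
  \[ \big(1-(-1)^{m+n}\big)\Index(A_\Bc)=\tind[q_0]\qquad\text{in }K^1(X). \]
  In particular, for $X=S^1$ and $m+n$ odd,
  \[ \sfl(A_\Bc)=\pm\frac12\int_{S^*\partial Z}\ch(F)\Td(T\partial Z\otimes\C), \]
  with a sign that depends only on $n$ and the orientation conventions.
\end{Thm}

For $m=1$ and $n=2$ there is a boundary formula without the factor $2$
\cite{P2}. Boundary formulas for special first order problems in higher
dimensions are proved in \cite{GL} and \cite[\S\S14,15]{I1}. For an operator of
Dirac type, $2|\eta|q_0$ is the compression of $a(\eta)$ to $L$. For a Laplace
type operator with boundary condition $\partial_tu=\Gamma u$, where $\Gamma$ is
tangential and of first order, $2|\eta|q_0$ is the form
$|\eta|^2-\Gamma(\eta)^2$ in $u(0)$.

\begin{proof}
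  Define $\Sigma^-$ and $\sigma^-=(a,A^-(\cdot))$ like $\Sigma^+=\Sigma$ and
  $\sigma^+=\sigma$, but on the half line $\R_-$ and with the same $L(\eta)$. Let
  $I^\pm\colon K_1(\Sigma^\pm)\cong K^1(T^*Z^\circ)\to K^1(X)$ be the topological
  index. We compute $I^+[\sigma^+]-I^-[\sigma^-]$ in two ways.

  The first way is the parity argument of \cite[III, \S9]{AS}. The reflection
  induces an isomorphism $\Sigma^+\to\Sigma^-$. It takes $\sigma^+$ to
  $(-1)^m\sigma^-$ and acts on $\Sigma_0$ by the antipodal map of $T^*Z^\circ$.
  In the definition of $\tind$, the antipodal map extends to complex conjugation
  on $\nu\otimes\C$ and on $\C^d$. Since $\nu$ is oriented, this multiplies the
  two Thom classes by $(-1)^{d-n}$ and $(-1)^d$. Hence
  $I^-[\sigma^-]=(-1)^{m+n}I^+[\sigma^+]$. By Theorem~\ref{Thm:index}, the
  difference is the left hand side of the claim.

  For the second way, let $\hat\Sigma$ be the algebra of triples $(k,K^+,K^-)$
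  with $(k,K^\pm)\in\Sigma^\pm$. For a unitary triple over its unitization, the
  operator $k(\eta,D_t)^{-1}(K^+\oplus K^-)(\eta)$ on $L^2(\R)$ is the identity
  plus a compact operator. This defines a homomorphism
  $w\colon K_1(\hat\Sigma)\to K^1(T^*\partial Z)$. We claim that
  \begin{equation}\label{eq:difference}
    I^+-I^-=\tind\circ\,w\qquad\text{on }K_1(\hat\Sigma).
  \end{equation}
  By Lemma~\ref{Lem:K} and the exact sequence
  $0\to\mathcal I\to\hat\Sigma\to\Sigma^-\to0$, the group $K_1(\hat\Sigma)$ is
  generated by the images of $K_1(\Sigma_0)$ and $K_1(\mathcal I)$. On the first,
  both sides of \eqref{eq:difference} vanish. On the second, $I^-=0$, the map $w$
  is the identity, and $I^+=\Op_*$ is the topological index of $\partial Z$ by
  Lemma~\ref{Lem:AS}. This proves \eqref{eq:difference}.

  It remains to evaluate $w$ on the Cayley transform of
  $(a,A(\cdot),A^-(\cdot))$. This is an instance of Krein's resolvent formula,
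  which is used in a similar way in \cite{I1,I2}. Let $A_0$ be $a(\eta,D_t)$ on
  $H^m(\R)$, let $A_1=A(\eta)\oplus A^-(\eta)$, and let $U_0,U_1$ be their
  Cayley transforms. The operator
  \[ U_0^{-1}U_1-1=2i\big((A_0-i)^{-1}-(A_1-i)^{-1}\big)U_1 \]
  takes values in $\mathcal N=u_{-1}(L)$. So the unitary $U_0^{-1}U_1$ preserves
  $\mathcal N$ and is the identity on $\mathcal N^\perp$.

  The function $u=u_{-1}(l)-u_1(l')$ lies in the domain of $A_0$ if and only if
  $l=l'$. It lies in the domain of $A_1$ if and only if $q_{-1}l=q_1l'$, because
  $L$ is its own annihilator. Away from $t=0$ we have $(a+i)u=2iu_{-1}(l)$ and
  $(a-i)u=2iu_1(l')$. So in both cases the Cayley transform maps $u_{-1}(l)$ to
  $u_1(l')$. By \eqref{eq:weyl}, $q_{\pm1}=H_1\pm iH_2$ with $H_1$ Hermitian and
  $\langle H_2l,l\rangle=\|u_{-1}(l)\|^2$. Thus $q_1$ is invertible, and
  $U_0^{-1}U_1$ acts on $\mathcal N\cong L$ as $q_1^{-1}q_{-1}$. Under the
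  isometry $u_{-1}(l)\mapsto H_2^{1/2}l$ this becomes the Cayley transform of
  $H_2^{-1/2}H_1H_2^{-1/2}$. So the value of $w$ is $[H_1]$.

  By dilation, the form $q_s$ at $r\eta$ is congruent to a positive multiple of
  the form $q_{s/r^m}$ at $\eta$. Hence the Hermitian part of $q_s$ is invertible
  for large $|\eta|$ and all $0\leq s\leq1$, and $[H_1]=[q_0]$. This proves the
  first formula. The second is its cohomological form, because $[q_0]$ is the
  image of $[F]$ under the connecting map
  $K^0(S^*\partial Z)\to K^1(T^*\partial Z)$, see \cite[\S\S3,7]{APS}.
\end{proof}

\section{Real index of $\Dir$ for families of immersed
  surfaces}\label{sec:surfaces}

We evaluate Theorem~\ref{Thm:index} in the setting of \cite{BP}. Let $Z\to X$ be
a family of compact oriented surfaces and $f\colon Z\to\R^3=\Im(\H)$ a fibrewise
immersion with Gauss map $N$. Along $\partial Z$ let $T$ be the positive unit
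tangent and $B=T\times N$. The Dirac operator acts on $\H$--valued functions by
$\Dir\lambda=-df\wedge d\lambda/|df|^2$. Its symbol is
\[ a(\xi)\lambda=iN\,df(\xi)\lambda, \]
where covectors are identified with vectors by the induced metric. As before,
$i$ is the unit of the complexification and commutes with all quaternions.

Two maps $V,\tilde V\colon\partial Z\to S^2$ define the boundary condition
$V\lambda=\lambda\tilde V$. By Theorems~1 and~2 of \cite{BP}, the elliptic and
self--adjoint local boundary conditions are exactly those with $V\perp T$ and
$V\neq\pm N$ everywhere. The pair $(V,\tilde V)$ is determined only up to a
common sign on each boundary component. We fix this sign by
$\langle V,B\rangle>0$, as is implicit in \eqref{eq:BP}.

Let $Y\to X$ be a family of $k$--manifolds with a stable trivialization of $TY$.
It embeds into some $X\times\R^d$ with a correspondingly trivialized normal
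bundle. Suspension and extension by zero from $Y\times\R^{d-k}$ define the Gysin
map $KO^j(Y)\to KO^{j-k}(X)$. The frame $(T,N,B)$ gives a trivialization
$T\partial Z\oplus\R^2\cong\R^3$ and hence a Gysin map $\pi^\partial_!$ for
$\partial Z$.

\begin{Thm}\label{Thm:surfaces}
  There is a generator $\iota$ of $KO^2(S^2)\cong\Z$ such that, for every family
  of immersed surfaces with self--adjoint, elliptic boundary conditions
  $(V,\tilde V)$ and every family of real potentials $\rho$,
  \[ \Index\big((\Dir-\rho)_{(V,\tilde V)}\big)=\pi^\partial_!(\tilde V^*\iota)
     \qquad\text{in }KO^1(X). \]
\end{Thm}

For $X=S^1$ the right hand side is the degree of $\tilde V$, summed over the
components of $\partial Z$, and \eqref{eq:BP} fixes the sign of $\iota$. The
proof uses an explicit form of the symbol class, valid for Dirac type operators
in every dimension. The device of adding a mass term appears for special
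boundary conditions in \cite{GL}.

\begin{Lem}\label{Lem:mass}
  Let $(A,\Bc)$ be as in Theorem~\ref{Thm:index}, with $m=1$, $a(\xi)=ic(\xi)$,
  and $a(\xi)^2=|\xi|^2$. Let $\chi$ equal $-1$ on $L$ and $+1$ on $L^\perp$.
  Let $\beta$ be a symmetric endomorphism of $E$ with $\beta=c(dt)\chi$ over
  $\partial Z$. Then $a+\beta$ is invertible outside a compact subset of
  $T^*Z^\circ$, and $[\sigma]=[a+\beta]$.
\end{Lem}
\begin{proof}
  By self--adjointness $c(dt)$ interchanges $L$ and $L^\perp$, so $c(dt)\chi$ is
  indeed symmetric. We have
  \[ a(\eta,D_t)+\beta=c(dt)(\partial_t+\alpha+\chi), \]
  where $\alpha=-ic(dt)c(\eta)$ is Hermitian with $\alpha^2=|\eta|^2$. We claim
  that $\alpha+\chi$ is invertible and that its positive subspace is
  complementary to $L$. This is clear for $\eta=0$. For $\eta\neq0$, the two
  involutions $\alpha/|\eta|$ and $\chi$ split $E^\C$ orthogonally into invariant
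  lines and irreducible invariant planes. On a line, ellipticity forces them to
  have the same sign, and the claim follows. On a plane, $\alpha+\chi$ is trace
  free and does not commute with $\chi$. So it is invertible there, and its
  positive eigenline is not contained in $L$.

  Hence every $A(\eta)+\beta$ is invertible. Now $\beta$ is a bounded multiplier
  of $\Sigma$. Therefore $\sigma+r\beta$, $0\leq r\leq1$, is a path with
  continuous resolvent in $\Sigma^\C$, and $[\sigma]=[\sigma+\beta]$. As the
  resolvent vanishes at infinity, the spectra of all $A(\eta)+\beta$ avoid a
  fixed interval $(-\varepsilon,\varepsilon)$. For
  $\varphi\in C_0(-\varepsilon,\varepsilon)$ we get
  $\varphi(\sigma+\beta)=(\varphi(a+\beta),0)\in\Sigma_0$, which proves the
  lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:surfaces}]
  We have $V=\cos\vartheta\,B+\sin\vartheta\,N$ with $|\vartheta|<\pi/2$. By
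  homotopy invariance we may assume $V=B$ and $\rho=0$. Then
  $\chi\lambda=B\lambda\tilde V$ and $c(dt)\lambda=-T\lambda$. Since $TB=-N$, we
  can take $\beta\lambda=N\lambda\Phi$, where $\Phi\colon Z\to\R^3$ is any
  extension of $\tilde V$.

  Let $e_k\in KO^k(\R^k)$ and $e_k'\in KR^{-k}(i\R^k)$ be the standard
  generators, so that $e_ke_k'$ is the Bott class of $\C^k$ up to sign. All signs
  below are independent of the family. The product
  $[a+\beta]e_1'\in KR^0(T^*Z^\circ\times i\R)$ is represented, up to sign, by
  the bundle map $a+\beta+is$. This follows by naturality from the fact that
  $\mu+is$ represents the Bott class of $\R\times i\R$. In our case
  \[ (a(\xi)+\beta+is)\lambda=N(iv\lambda+\lambda\Phi),\qquad v=df(\xi)-sN. \]
  The invertible factor $N$ can be dropped. The map $(\xi,s)\mapsto v$ is a
  stable trivialization of $TZ$ and identifies $T^*Z^\circ\times i\R$ with
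  $Z^\circ\times i\R^3$.

  For $v,v'\in\R^3$ consider the endomorphism
  $\Theta\lambda=iv\lambda+\lambda v'$ of $\H\otimes\C=\C^4$. Left and right
  multiplications commute, so $\Theta^*\Theta=|v|^2+|v'|^2$. Thus $\Theta$ is the
  Clifford multiplication of $\R^6$ on a graded module of dimension $4+4$, which
  is irreducible. By \cite{ABS} it generates $K^0(\R^6)$. It therefore generates
  $KR^0(i\R^3\times\R^3)\cong\Z$ as well. By Lemma~\ref{Lem:mass},
  \[ [\sigma]\,e_1'=\pm(\Phi^*e_3)\,e_3',\qquad\text{where }
     \Phi^*e_3\in KO^3(Z,\partial Z). \]

  Embed $Z$ into $X\times\R^d$ with $d$ large. Trivialize $\nu$ so that the
  resulting trivialization of $\R\oplus TZ\oplus\nu=\R^{d+1}$ is homotopic to the
  standard one. The Thom class of $\nu\otimes\C$ is then $\pm e_{d-2}e'_{d-2}$.
  Its product with $[\sigma]e_1'$ is $\pm(\Phi^*e_3)e_{d-2}e'_{d+1}$. Extending
  by zero and cancelling $e'_{d+1}$ yields
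  \[ \tind[\sigma]=\pm\pi_!(\Phi^*e_3), \]
  where $\pi_!$ is the Gysin map of $Z^\circ$.

  The connecting map $\delta$ of the pair $(D^3,S^2)$ takes a generator $\iota$
  of $KO^2(S^2)$ to $\pm e_3$. Hence $\Phi^*e_3=\pm\delta(\tilde V^*\iota)$.
  Finally $\pi_!\circ\delta=\pm\pi^\partial_!$, by naturality of $\delta$ for an
  embedding of $(Z,\partial Z)$ into $X\times(\R^d_+,\R^{d-1})$. The claim now
  follows from Theorem~\ref{Thm:index}.
\end{proof}

\section{Eigenvalue crossings without spectral flow}\label{sec:crossing}

We end with families over spheres. The groups $KO^1(S^2)$ and $KO^1(S^3)$ both
equal $\Z_2$, and they are mapped to zero in complex K--theory. The following
invariants are therefore not seen by the index theorems of \cite{P2,I1}. (For
relations between the complex index and multiple eigenvalues see \cite{DK}.)

\begin{Thm}\label{Thm:crossing}
  Let $f\colon M\to\R^3$ be an immersion of a compact oriented surface and $C$ a
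  component of $\partial M$. Consider boundary conditions $(B,\tilde V)$
  parametrized by $S^k$, $k\in\{2,3\}$, with $\tilde V$ constant on
  $S^k\times(\partial M\setminus C)$.
  \begin{itemize}
  \item[(a)] Let $\tilde V$ on $S^k\times C$ be the map to $S^{k+1}$ that
    collapses the complement of a ball, followed by a generator of
    $\pi_{k+1}(S^2)$. Then the index is non--zero.
  \item[(b)] Let $k=2$ and $\tilde V(x,p)=x$ on $S^2\times C$. Then the index is
    non--zero if and only if $(T,N,B)\colon C\to SO(3)$ is null--homotopic.
  \end{itemize}
  For every family of real potentials $\rho$, the eigenvalues of $\Dir-\rho$,
  repeated according to multiplicity, form continuous functions
  $\dots\leq\mu_j\leq\mu_{j+1}\leq\dots$ on $S^k$. If the index is non--zero,
  then for \textbf{every} $j\in\Z$ there is $x\in S^k$ with
  $\mu_j(x)=\mu_{j+1}(x)$.
\end{Thm}
\begin{proof}
  The Gysin map is induced by a Pontryagin--Thom collapse. By
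  Theorem~\ref{Thm:surfaces}, the index is therefore the image of the framed
  bordism class of a regular fibre of $\tilde V$ under the unit map
  $\pi^s_{k-1}\to KO^{1-k}(pt)=KO^1(S^k)$. For $k=2,3$ this map is an isomorphism
  $\Z_2\to\Z_2$, see \cite[\S7]{Ad}.

  In case (a) the fibre lies in a ball, and its class is the stabilization of the
  given generator. This is the Hopf class for $k=2$ and its square for $k=3$.
  Both are non--zero. In case (b) the fibre is $C$, framed by $(T,N,B)$. Of the
  two stable framings of an oriented circle, only the Lie group framing does not
  bound. We obtain that framing exactly when the loop in $SO(3)$ is
  null--homotopic.

  The spectrum is discrete and varies continuously. It is unbounded in both
  directions, because the symbol is indefinite. So its monotone enumerations by
  $\Z$ form a covering of $S^k$, which is trivial. If $\mu_j<\mu_{j+1}$
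  everywhere, then subtracting $\frac12(\mu_j+\mu_{j+1})$ deforms the family into
  an invertible one, and the index vanishes.
\end{proof}

Case (a) applies to every immersed disc. At a crossing, a real plane of
eigenspinors $\lambda$ integrates via $d\tilde f=\bar\lambda\,df\lambda$ to
possibly branched conformal deformations of $f$. By \cite[\S2]{BP}, they all have
the same mean curvature half--density and the same bi--normal field along the
boundary. In case (b) the index vanishes for the round cylinder, but not for the
cylinder over a planar figure eight. So the real index, unlike the spectral flow,
depends on the immersion and not only on $\tilde V$.

\medskip
\textbf{Summary:} For families of self--adjoint elliptic differential boundary
value problems we have found that
\begin{itemize}
\item the principal symbols determine the real and the complex index in every
  order if the boundary condition is normal, and in general not otherwise,
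\item for normal problems on oriented manifolds with $m+n$ odd, the symbols along
  the boundary determine the complex index up to an element of order two, and
\item for immersed surfaces, $\tilde V$ and the boundary frame determine the real
  index completely.
\end{itemize}
We have not decided whether the ambiguity of order two in the second statement
actually occurs.

\begin{thebibliography}{ANS2}

\bibitem[ANS1]{ANS1} J.~Aastrup, R.~Nest, and E.~Schrohe, \emph{A continuous
  field of $C^*$--algebras and the tangent groupoid for manifolds with
  boundary}, arXiv:math/0507317.

\bibitem[ANS2]{ANS2} J.~Aastrup, R.~Nest, and E.~Schrohe, \emph{Index theory for
  boundary value problems via continuous fields of $C^*$--algebras},
  arXiv:0812.0554.

\bibitem[Ad]{Ad} J.F.~Adams, \emph{On the groups $J(X)$. IV}, Topology
  \textbf{5} (1966), 21--71.

\bibitem[Ag]{Ag} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of
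  general elliptic boundary value problems}, Comm.\ Pure Appl.\ Math.\
  \textbf{15} (1962), 119--147.

\bibitem[AV]{AV} M.S.~Agranovich and M.I.~Vishik, \emph{Elliptic problems with a
  parameter and parabolic problems of general type}, Russian Math.\ Surveys
  \textbf{19}:3 (1964), 53--157.

\bibitem[At]{At} M.F.~Atiyah, \emph{K--theory and reality}, Quart.\ J.\ Math.\
  \textbf{17} (1966), 367--386.

\bibitem[ABS]{ABS} M.F.~Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford
  modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[APS]{APS} M.F.~Atiyah, V.K.~Patodi, and I.M.~Singer, \emph{Spectral
  asymmetry and Riemannian geometry. III}, Math.\ Proc.\ Cambridge Philos.\
  Soc.\ \textbf{79} (1976), 71--99.

\bibitem[AS]{AS} M.F.~Atiyah and I.M.~Singer, \emph{The index of elliptic
  operators. III, IV, V}, Ann.\ of Math.\ \textbf{87} (1968), 546--604, and
  \textbf{93} (1971), 119--138, 139--149.

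\bibitem[Ba]{Bal} G.~Bal, \emph{A bulk--edge correspondence for two--dimensional
  self--adjoint boundary and interface problems}, arXiv:2610.05616.

\bibitem[BP]{BP} C.~Bohle and U.~Pinkall, \emph{Conformal deformations of
  immersed discs in $\R^3$ and elliptic boundary value problems},
  arXiv:1301.3752.

\bibitem[C]{C} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994,
  Section II.5.

\bibitem[DK]{DK} R.G.~Douglas and J.~Kaminker, \emph{Spectral multiplicity and
  odd K--theory}, arXiv:0801.2815.

\bibitem[GL]{GL} A.~Gorokhovsky and M.~Lesch, \emph{On the spectral flow for
  Dirac operators with local boundary conditions}, arXiv:1310.0210.

\bibitem[H]{H} N.~Higson, \emph{On the K--theory proof of the index theorem},
  Contemp.\ Math.\ \textbf{148} (1993), 67--86.

\bibitem[I1]{I1} N.V.~Ivanov, \emph{The index of self--adjoint
  Shapiro--Lopatinskii boundary problems of order one}, arXiv:2207.09574.

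\bibitem[I2]{I2} N.V.~Ivanov, \emph{Boundary triplets and the index of families
  of self--adjoint elliptic boundary problems}, arXiv:2306.15132.

\bibitem[KN]{KN} M.I.~Katsnelson and V.E.~Nazaikinskii, \emph{The
  Aharonov--Bohm effect for massless Dirac fermions and the spectral flow of
  Dirac--type operators with classical boundary conditions}, Theoret.\ and
  Math.\ Phys.\ \textbf{172} (2012), 1263--1277.

\bibitem[P1]{P1} M.~Prokhorova, \emph{Self--adjoint local boundary problems on
  compact surfaces. I. Spectral flow}, arXiv:1703.06105.

\bibitem[P2]{P2} M.~Prokhorova, \emph{Self--adjoint local boundary problems on
  compact surfaces. II. Family index}, arXiv:1809.04353.

\bibitem[P3]{P3} M.~Prokhorova, \emph{Family index for Fredholm extensions of
  semi--Fredholm operators}, arXiv:2401.16060.

\bibitem[S]{S} I.B.~Simonenko, \emph{A new general method of investigating
  linear operator equations of singular integral equation type. I}, Izv.\ Akad.\
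  Nauk SSSR Ser.\ Mat.\ \textbf{29} (1965), 567--586.

\end{thebibliography}

\end{document}
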